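\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title[The cohomological equation of horocycle maps]
{A short proof of the Sobolev estimates for the cohomological equation of horocycle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Tanis--Wang estimate for the cohomological equation $f\circ h_L-f=g$ of horocycle maps on $\SL(2,\R)/\Gamma$, for all real orders $s\geq1$ and including the dependence on $L$. At frequencies above $1/L$ the equation is solved by a telescoping sum, which is bounded by Hilbert's inequality, and the Casimir identity accounts for the derivatives in the non-tame direction. Neither the twisted equation nor the classification of invariant distributions is needed. The argument also lowers the number of derivatives required of $g$ from $2s+1+\epsilon$ to $2s+1$.
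\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sobolev bounds for cohomological equations are a basic input to the study of equidistribution and rigidity in parabolic dynamics. For the horocycle flow, Flaminio and Forni \cite{FF} showed that invariant distributions are the only obstructions, and that the solution loses a fixed number of derivatives.

For the time-$L$ map of the flow, the loss grows with the order. Tanis \cite{Ta} bounded $s$ derivatives of the solution by $3s+4$ derivatives of the coboundary. Flaminio, Forni and Tanis \cite{FFT} improved the estimates by passing through the twisted equation $(V+i\lambda)f=g$. Tanis and Wang \cite{TW} carried out this approach in a model that treats all series of representations alike. Their main theorem requires $2s+1+\epsilon$ derivatives and is explicit in $L$. They also showed that fewer than $2s+1/2$ derivatives do not suffice, and gave applications to cocycle rigidity; see \cite{TW} and \cite{TW2}.

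The proof in \cite{TW} expands the multiplier $1/\sin(L\xi/2)$ in partial fractions, estimates a twisted equation at each pole, and sums over the poles. Most of the work concerns the opposite horocycle field $U$. In the Fourier model this is a second order operator, and its powers have to be computed on products and on difference quotients.
\smallskip

In this paper we prove the same theorem from two observations. First, at frequencies $|V|\geq 1/L$, the Casimir identity expresses $U$ through the geodesic field $X$ and $V^{-1}$. One $U$-derivative therefore costs two derivatives and a factor $L$, which explains the exponent $2s$. Second, what remains is a question about translations and dilations of the line. There the equation is solved by a telescoping sum, and Hilbert's inequality shows that this sum loses one $X$-derivative. Together these give an a priori estimate for smooth functions, and the Hahn--Banach theorem turns it into an existence theorem. We use no formula for $U$ in any model, no twisted equation, and no description of the invariant distributions. As there is no sum over poles, the loss of $\epsilon$ disappears.

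Several ingredients come from earlier work. Splitting at frequency $1/L$, and treating the low frequencies with the Green operator of the flow, is the scheme of \cite{FFT} and \cite{TW}. Smooth spectral cut-offs in a unipotent direction are used by Wang \cite{Wa}. The idea of a model in which $X$ and $V$ do not depend on the representation is taken from \cite{TW}. Summing forward for $x>0$ and backward for $x<0$ is the device of \cite[Section~4]{Ta}, where it is combined with pointwise decay estimates. Sobolev norms built from the Casimir operator and two vector fields appear in \cite{FFT}, and the use of the Casimir identity to eliminate a derivative is familiar from Ratner \cite{Rat} and Burger \cite{Bu}; see also \cite{Rav}. Our contribution is the pair of Propositions~\ref{prop:sum} and~\ref{prop:casimir} and the way they are combined.

\subsection{Results}
We keep the notation of \cite{TW}. The matrices
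\[
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
satisfy $[U,V]=X$, $[X,U]=2U$ and $[X,V]=-2V$. In terms of the Casimir operator $\Box=-X^2-2(UV+VU)$, these relations give
\begin{equation}\label{eq:algebra}
4VU=-\Box-X^2-2X,\qquad VX=(X+2)V.
\end{equation}
For a unitary representation $(\pi,H)$ of $\SL(2,\R)$ and $s\geq0$, let $W^s(H)$ be the Sobolev space with norm
\[
\norm{v}_s=\norm{(I-X^2-2U^2-2V^2)^{s/2}v},
\]
and let $W^\infty(H)=\bigcap_sW^s(H)$. The standard facts that we use about these spaces are stated in Appendix~\ref{app}.

Let $\Gamma$ be a lattice, let $\pi$ be the regular representation on $M=\SL(2,\R)/\Gamma$, and put $W^s(M)=W^s(L^2(M))$. With $h_t=\exp(tV)$, we write $f\circ h_t$ or $T_tf$ for $\pi(h_t)f$. For $L>0$ we consider the equation
\begin{equation}\label{eq:coh}
f\circ h_L-f=g.
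\end{equation}
Let $\Ann_L^r\subset W^r(M)$ be the common kernel of the $h_L$-invariant distributions of order $r$, that is, of the continuous linear functionals $\mathcal D$ on $W^r(M)$ with $\mathcal D\circ T_L=\mathcal D$.

The estimate of \cite{TW} is stated in terms of the Green operator $G^V$ of the flow, which is defined by the following result.

\begin{theorem}[special case of Theorem~1.2 of \cite{FF}]\label{thm:flow}
Let $s\geq1$. If $g\in W^{2s+1}(M)$ is annihilated by all distributions of order $2s+1$ that are invariant under the flow $(h_t)$, then there is a unique $G^V(g)\in W^s(M)$ of mean zero with $VG^V(g)=g$.
\end{theorem}

The paper \cite{FF} treats $\PSL(2,\R)$; the few lines needed when $-I\notin\Gamma$ are in Appendix~\ref{app}. A distribution invariant under the flow is invariant under $h_L$, so $G^V(g)\in W^s(M)$ for all $g\in\Ann_L^{2s+1}$. This is our only use of Theorem~\ref{thm:flow}.

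\begin{theorem}\label{thm:main}
Let $s\geq1$ and $\delta\geq0$. For every $L>0$ and $g\in\Ann_L^{2s+1+\delta}$, equation \eqref{eq:coh} has a solution $f\in W^s(M)$ such that, for all $|t|\leq L$,
\begin{equation}\label{eq:main}
\norm{f\circ h_t}_s\leq C\left(\frac{1+L^{2s}}{L}\norm{G^V(g)}_s+L^{s+\delta}\norm{g}_{2s+1+\delta}\right),
\end{equation}
where $C$ depends only on $s$ and $\delta$.
\end{theorem}

This contains the main theorem of Tanis and Wang \cite[Theorem~1.2]{TW}, which asserts that for $\epsilon>0$ and $g\in\Ann_L^{2s+1+\epsilon}$ there is a solution with
\[
\norm{f\circ h_{-L/2}}_s\leq C_{s,\epsilon}\left(\frac{1+L^{2s}}{L}\norm{G^V(g)}_s+L^\epsilon\,\frac{1+L^s}{\epsilon}\norm{g}_{2s+1+\epsilon}\right).
\]
Indeed, take $t=-L/2$ and $\delta=\max\{0,\epsilon-s\}$. Then $g\in\Ann_L^{2s+1+\delta}$ because $\delta\leq\epsilon$, and $L^{s+\delta}\leq L^\epsilon(1+L^s)$ because $\epsilon\leq s+\delta\leq s+\epsilon$.

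The same proof gives the tame estimate in the directions $X$ and $V$. Let $B$ be the connected subgroup with Lie algebra $\R X+\R V$, and put
\[
\norm{v}_{B,s}=\norm{(I-X^2-V^2)^{s/2}v}.
\]
With $\delta=\epsilon$, the next theorem implies \cite[Theorem~1.3]{TW}.

\begin{theorem}\label{thm:tame}
The solution in Theorem~\ref{thm:main} also satisfies, for $|t|\leq L$,
\[
\norm{f\circ h_t}_{B,s}\leq C\left(\frac{1+L^{s}}{L}\norm{G^V(g)}_{B,s}+L^{\delta}\norm{g}_{B,s+1+\delta}\right).
\]
\end{theorem}

Below, $\lesssim$ and $\asymp$ hide constants that depend only on the orders of the norms and on fixed auxiliary functions. They never depend on $L$, on $t$ or on the representation.

\subsection{Direct integrals of Sobolev spaces}\label{sec:integral}
The space $L^2(M)$ is a direct integral $\int^\oplus H_z\,dm(z)$ of irreducible representations \cite[Section~2.3]{Zi}. The group, the enveloping algebra and the functions of the operators above all act componentwise. In particular, almost every component of a smooth vector $f$ is smooth, and $\norm{f}_s^2=\int\norm{f_z}_s^2\,dm(z)$. The same holds for $\norm{\cdot}_{B,s}$. An a priori inequality between two such norms may therefore be proved in irreducible representations, provided its constant is uniform.

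\section{Proof of Theorem~\ref{thm:main}}

\subsection{A frequency cut-off and a line model}
In any unitary representation write $V=iD$, so that $D$ is self-adjoint and $T_\tau=e^{i\tau D}$. If $\phi\in C_c^\infty(\R)$, then $\phi(\eta)=\int\check\phi(\tau)e^{i\tau\eta}\,d\tau$ for a Schwartz function $\check\phi$, and
\begin{equation}\label{eq:calculus}
\phi(LD)=\int_\R\check\phi(\tau)\,T_{L\tau}\,d\tau .
\end{equation}
On the Lie algebra, $\Ad(h_\tau)$ is a quadratic polynomial in $\tau$. Hence $\norm{T_\tau v}_s\lesssim(1+|\tau|)^{2s}\norm{v}_s$ for integers $s\geq0$, and by interpolation for all $s\geq0$. Inserting this in \eqref{eq:calculus}, we get
\begin{equation}\label{eq:low}
\norm{T_t\,\phi(LD)v}_s\lesssim(1+L^{2s})\norm{v}_s\qquad(|t|\leq L).
\end{equation}
Fix a smooth function $\psi$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and define the high frequency cut-off
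\[
P=\psi(LD).
\]
It preserves smooth vectors, by \eqref{eq:low} with $\phi=1-\psi$.

The group $B$ acts unitarily on $L^2(\R;\ell^2)$ by translations and dilations:
\begin{equation}\label{eq:model}
T_\tau w(x)=w(x+\tau),\qquad V=\frac{d}{dx},\qquad X=2x\frac{d}{dx}+1 .
\end{equation}
As a representation of $B$, every nontrivial irreducible unitary representation of $\SL(2,\R)$ is a closed invariant subspace of $L^2(\R;\ell^2)$. This classical fact is recalled in Appendix~\ref{app}. Let $\mathcal E\subset L^2(\R;\ell^2)$ be the space of $B$-smooth vectors, which are the $w$ with $X^jV^lw\in L^2$ for all $j,l\geq0$. We measure regularity along $X$ by
\[
[w]_j=\sum_{n\leq j}\norm{X^nw}\asymp\sum_{n\leq j}\norm{x^nw^{(n)}}.
\]
The Fourier transform turns $D$ into $\xi$ and $X$ into $-2\xi\frac{d}{d\xi}-1$. For an integer $a\geq0$ and $\sigma_a(\xi)=(i\xi)^{-a}\psi(\xi)$, all the functions $(\xi\frac d{d\xi})^n\sigma_a$ are bounded. So the product rule gives
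\begin{equation}\label{eq:mult}
[\sigma_a(LD)w]_j\lesssim[w]_j,\qquad\text{and in particular}\qquad[Pw]_j\lesssim[w]_j .
\end{equation}

\subsection{Proof of the high frequency estimate}
We will deduce Theorem~\ref{thm:main} from the following a priori bound.

\begin{theorem}\label{thm:high}
Let $s,\delta\geq0$. For all $L>0$, $|t|\leq L$ and $f\in W^\infty(M)$,
\[
\norm{T_tP^2f}_s\lesssim L^{s+\delta}\norm{T_Lf-f}_{2s+1+\delta}.
\]
\end{theorem}

The first of the next two propositions handles $X$ and $V$, and the second handles $U$. The operator $R$ below is defined on all of $\mathcal E$, and not only on coboundaries, so that we can interpolate later.

\begin{proposition}\label{prop:sum}
For $L>0$ and $|t|\leq L$ there is a linear map $R:\mathcal E\to\mathcal E$ such that, for all $f,g\in\mathcal E$ and all integers $j,l\geq0$,
\[
R(T_Lf-f)=T_tPf\qquad\text{and}\qquad[V^lRg]_j\lesssim[V^lg]_{j+1}.
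\]
\end{proposition}

\begin{proof}
A unitary dilation commutes with $X$ and conjugates $LV$ to $V$. Both sides of the estimate have degree $l$ in $V$, so we may assume $L=1$.

Fix a smooth function $\theta$ equal to $0$ for $x\leq1/3$ and to $1$ for $x\geq2/3$. Given $g\in\mathcal E$, put $w=Pg$ and $Rg=T_tu$, where
\begin{equation}\label{eq:sum}
u(x)=-\theta(x)\sum_{n\geq0}w(x+n)+(1-\theta(x))\sum_{n<0}w(x+n).
\end{equation}
To estimate $u$, fix $j$ and $l$, and set
\[
F(y)=|y|^{j+1}\sum_{m\leq j+l}|w^{(m)}(y)|.
\]
Here $w^{(m)}$ is the derivative of order $j+1$ of $\sigma_{j+l+1-m}(D)V^lg$. Hence \eqref{eq:mult} gives $\norm{F}\lesssim[V^lg]_{j+1}$.

A point $y=x+n$ contributes to \eqref{eq:sum}, or to its derivatives, only if $1/3\leq x\leq y$ or $y+1\leq x\leq2/3$. In both cases $1+|x|+|y|\leq6|y|$. Differentiating term by term, we therefore obtain
\begin{equation}\label{eq:majorant}
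(1+|x|)^j\,|u^{(m)}(x)|\lesssim\sum_{y\in x+\Z}\frac{F(y)}{1+|x|+|y|}\qquad(m\leq j+l).
\end{equation}
By Hilbert's inequality \cite[Chapter~IX]{HLP}, the matrix $\bigl((1+|a|+|b|)^{-1}\bigr)_{a,b\in\Z}$ is bounded on $\ell^2(\Z)$. On each coset $x_0+\Z$ with $0\leq x_0<1$, the kernel in \eqref{eq:majorant} is at most three times this matrix. Integrating over $x_0$, we see that the right side of \eqref{eq:majorant} has $L^2$ norm $\lesssim\norm F$. The same majorant shows that the series \eqref{eq:sum} and its termwise derivatives converge in $L^2$, which justifies the differentiation. Since $|t|\leq1$,
\[
[V^lRg]_j\lesssim\sum_{n\leq j}\norm{(x-t)^nu^{(n+l)}}\lesssim\norm F\lesssim[V^lg]_{j+1}.
\]

Finally, if $g=T_1f-f$, then $w=T_1Pf-Pf$ and both sums telescope:
\[
u=\lim_{N\to\infty}\bigl(Pf-\theta\,T_NPf-(1-\theta)\,T_{-N}Pf\bigr)=Pf\quad\text{in }L^2.\qedhere
\]
\end{proof}

Now let $H\subset L^2(\R;\ell^2)$ be a nontrivial irreducible representation of $\SL(2,\R)$. The Casimir operator acts on $W^\infty(H)$ as a scalar $\mu$.

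\begin{proposition}\label{prop:casimir}
Let $q\geq k\geq0$ be integers and $v\in H\cap\mathcal E$. Then $Pv\in W^k(H)$, and
\[
\norm{Pv}_k\lesssim L^q\sum_{2p+j+l\leq k+q}|\mu|^p\,[V^lv]_j .
\]
\end{proposition}

\begin{proof}
Since $W^\infty(H)$ is dense in $H\cap\mathcal E$ for the seminorms on the right (Appendix~\ref{app}), we may assume $v\in W^\infty(H)$. We must bound $\norm{ZPv}$ for $Z=U^aX^bV^c$ with $a+b+c\leq k$.

We first check that $Z$ creates no low frequencies. As $\Ad(h_\tau)$ is polynomial in $\tau$, we have a finite expansion $T_\tau Z=\sum_m\tau^mZ_mT_\tau$, with $Z_m$ in the enveloping algebra. For $\phi\in C_c^\infty(-1,1)$, formula \eqref{eq:calculus} then gives
\[
\phi(LD)ZPv=\sum_m(-iL)^mZ_m\,\phi^{(m)}(LD)\psi(LD)v=0 .
\]
Thus the spectral measure of $ZPv$ with respect to $D$ is supported in $|\xi|\geq1/L$, and so
\begin{equation}\label{eq:gap}
\norm{ZPv}\leq L^d\norm{V^dZPv}\qquad\text{for every integer }d\geq0.
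\end{equation}

We take $d=q$ and let the factors $V$ absorb the factors $U$. By \eqref{eq:algebra}, for $n\geq1$,
\[
V^nU=Q(X+2n-2)V^{n-1},\qquad\text{where }Q(x)=-\tfrac14(\mu+x^2+2x).
\]
Since $q\geq a$, we can apply this $a$ times:
\[
V^qZ=\Bigl(\prod_{n=1}^{a}Q(X+2q-2n)\Bigr)(X+2q-2a)^b\,V^{q-a+c}.
\]
This is a linear combination, with universal coefficients, of terms $\mu^pX^jV^l$ with $2p+j+l\leq2a+b+(q-a+c)\leq k+q$. To conclude, note that $\norm{X^jV^lPv}\leq[PV^lv]_j\lesssim[V^lv]_j$ by \eqref{eq:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Section~\ref{sec:integral} we may work in an irreducible representation $H$. We may assume it is nontrivial, since otherwise $P=0$. The orthogonal projection $E$ of $L^2(\R;\ell^2)$ onto $H$ commutes with $B$, and hence with $X$, $V$ and $P$. By Proposition~\ref{prop:sum}, the operator $A=PER$ satisfies
\begin{equation}\label{eq:inverse}
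A(T_Lf-f)=T_tP^2f\qquad(f\in W^\infty(H)).
\end{equation}
Let $k,d\geq0$ be integers and let $g\in W^\infty(H)$ be arbitrary. Proposition~\ref{prop:casimir} with $q=k+d$, followed by Proposition~\ref{prop:sum}, gives
\[
\norm{Ag}_k\lesssim L^{k+d}\sum_{2p+j+l\leq2k+d}[V^l\Box^pg]_{j+1}\lesssim L^{k+d}\norm{g}_{2k+1+d}.
\]
The operator $A$ does not depend on $k$ or $d$. Interpolating first in $d$ and then in $k$, we get $\norm{Ag}_s\lesssim L^{s+\delta}\norm g_{2s+1+\delta}$ for all real $s,\delta\geq0$. The theorem now follows from \eqref{eq:inverse}.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We solve the equation for $(I-P^2)g$ and for $P^2g$ separately. Since $1-\psi^2$ is supported in $[-2,2]\subset(-2\pi,2\pi)$, the function
\[
\phi(\eta)=(1-\psi(\eta)^2)\,\frac{i\eta}{e^{i\eta}-1}
\]
belongs to $C_c^\infty(\R)$. Put $f_{\mathrm{low}}=L^{-1}\phi(LD)G^V(g)$. Then
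\[
(T_L-I)f_{\mathrm{low}}=(I-P^2)VG^V(g)=(I-P^2)g,
\]
and \eqref{eq:low} bounds $\norm{T_tf_{\mathrm{low}}}_s$ by the first term of \eqref{eq:main}.

Let $r=2s+1+\delta$. The invariant distributions of order $r$ are exactly the continuous functionals that vanish on $(T_L-I)W^\infty(M)$. By the Hahn--Banach theorem, $\Ann_L^r$ is the closure of this subspace in $W^r(M)$. Choose $f_n\in W^\infty(M)$ with $T_Lf_n-f_n\to g$ in $W^r(M)$. By Theorem~\ref{thm:high} with $t=0$, the sequence $P^2f_n$ is Cauchy in $W^s(M)$. Call its limit $f_{\mathrm{high}}$. Passing to the limit in the equation and in Theorem~\ref{thm:high}, we find
\[
(T_L-I)f_{\mathrm{high}}=P^2g,\qquad\norm{T_tf_{\mathrm{high}}}_s\lesssim L^{s+\delta}\norm g_r\quad(|t|\leq L).
\]
Hence $f=f_{\mathrm{low}}+f_{\mathrm{high}}$ satisfies \eqref{eq:coh} and \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:tame}}

On $\R X+\R V$, the polynomial $\Ad(h_\tau)$ has degree one. So \eqref{eq:low} holds for $\norm{\cdot}_{B,s}$ with the factor $1+L^s$, and this gives the required bound for $f_{\mathrm{low}}$.

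For the high frequencies, let $Z=X^jV^l$ with $j+l\leq k$, so that $V^dZ=(X+2d)^jV^{l+d}$. By density, \eqref{eq:gap} holds for all $v\in H\cap\mathcal E$. Together with \eqref{eq:mult} and Proposition~\ref{prop:sum}, it gives
\[
\norm{ZAg}\lesssim L^d\,[V^{l+d}g]_{j+1}\lesssim L^d\norm g_{B,k+1+d}\qquad(g\in H\cap\mathcal E).
\]
Interpolation, \eqref{eq:inverse} and Section~\ref{sec:integral} now show that
\[
\norm{T_tP^2f_n}_{B,s}\lesssim L^\delta\norm{T_Lf_n-f_n}_{B,s+1+\delta}.
\]
Each norm $\norm\cdot_{B,r}$ is dominated by $\norm\cdot_r$, again by interpolation from the integers. We may therefore let $n\to\infty$, which bounds $f_{\mathrm{high}}$. \qed

\appendix
\section{Standard facts on unitary representations}\label{app}

\subsection*{Sobolev norms}
Consider a unitary representation of a Lie group, and a basis $(Y_j)$ of its Lie algebra. The operator $I-\sum Y_j^2$ is essentially self-adjoint on smooth vectors; let $\Lambda$ be its square root. The space of smooth vectors is the intersection of the domains of the powers $\Lambda^s$, and is dense in each of them. For integers $k\geq0$, the norm $\norm{\Lambda^kv}$ is equivalent to $\sum\norm{Zv}$, summed over the ordered monomials $Z$ of degree at most $k$, with constants independent of the representation. See \cite{Ne} and \cite{Go}. We use this for $\SL(2,\R)$ and for $B$.

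The space $W^\infty(H)$ is dense in the Fr\'echet space of $B$-smooth vectors of $H$. Indeed, for $\rho\in C_c^\infty(B)$, the operator $\pi(\rho)$ maps $H$ continuously into that space and preserves $W^\infty(H)$. So $\pi(\rho)v$ lies in the closure of $W^\infty(H)$ for every $v\in H$. If $v$ is $B$-smooth, then $\pi(\rho)v\to v$ in that space as $\rho$ runs through an approximate identity.

\subsection*{Interpolation}
Suppose that a linear operator $A$ on smooth vectors satisfies $\norm{\Lambda^{s_j}Av}\leq C_j\norm{\Lambda^{r_j}v}$ for $j=0,1$. Then for $0\leq\lambda\leq1$,
\[
\norm{\Lambda^{(1-\lambda)s_0+\lambda s_1}Av}\leq C_0^{1-\lambda}C_1^\lambda\,\norm{\Lambda^{(1-\lambda)r_0+\lambda r_1}v}.
\]
See \cite[Chapter~1]{LM}.

\subsection*{The line model}
The model \eqref{eq:model} is the Gelfand--Naimark description of the representations of the affine group; see \cite[Chapter~6]{Fo}. We recall how it is obtained. By the Mautner phenomenon, a vector fixed by $(h_t)$ is fixed by $\SL(2,\R)$ \cite[Section~2.4]{Zi}. So in a nontrivial irreducible representation $H$ the operator $D$ has no kernel, and $H=H_+\oplus H_-$ according to the sign of $D$. Conjugation by $\pi(\exp aX)$ multiplies $D$ by $e^{-2a}$. Hence $H_\pm$ are $B$-invariant, and on each of them the groups $\pi(\exp aX)$ and $|D|^{ib}$ satisfy the Weyl relations. By the Stone--von Neumann theorem, the action of $B$ on $H_\pm$ is a multiple of an irreducible representation that depends only on the sign. The same applies to $L^2(\R;\ell^2)$, where both multiplicities are infinite. Therefore $H$ embeds in $L^2(\R;\ell^2)$.

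\subsection*{Theorem~\ref{thm:flow} for odd functions}
The paper \cite{FF} covers the functions fixed by $-I$. Its extension to $\SL(2,\R)/\Gamma$ is noted in \cite{Ram} and used in \cite{TW}. For completeness, here is a proof. If $-I$ acts as $-1$ in an irreducible unitary representation, then by Bargmann's classification $\mu=1-\nu^2$ with $\nu\in i\R\cup2\Z$. The relations $4UV=\nu^2-(X-1)^2$ and $UX=(X-2)U$ give
\[
4X^bU^{a+1}V=(\nu+2a+1-X)(\nu-2a-1+X)\,X^bU^a .
\]
Since $X$ is skew-adjoint and $|\operatorname{Re}\nu\pm(2a+1)|\geq1$, neither factor in parentheses decreases norms. So $\norm{X^bU^au}\leq4\norm{X^bU^{a+1}Vu}$ for smooth $u$. Monomials ending in $V$ are trivially controlled by $Vu$, and hence $\norm u_k\lesssim\norm{Vu}_{k+1}$. Taking $k=\lceil s\rceil\leq2s$, we get $\norm u_s\lesssim\norm{Vu}_{2s+1}$ for all odd $u\in W^\infty(M)$. By the Hahn--Banach theorem, the odd part of a function $g$ as in Theorem~\ref{thm:flow} is a limit in $W^{2s+1}(M)$ of functions $Vu_n$, with $u_n$ odd and smooth. The $u_n$ then converge in $W^s(M)$ to a solution.

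\end{document}
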